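\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\G}{G_{r,n}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\comp}{\mathsf{comp}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\let\epsilon=\varepsilon

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Point}[equation]{}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\begin{document}

\title{Cutoff in Solomon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
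Each distinguished basis element of the Solomon descent algebra of the
symmetric group describes a way of shuffling $n$ cards. The same is true for
the cyclotomic Solomon algebra of $G(r,1,n)$, where the cards are coloured. We
prove that, for $r=n^{o(1)}$, every one of these shuffles has a total variation
cutoff as soon as its mixing time tends to infinity. Nothing is assumed about
the number of piles or their sizes. For the symmetric group we give one closed
formula for the mixing time of all of the basis elements, with a relative error
of order $\log\log n/\log n$, up to a bounded number of steps. We also prove
cutoff theorems for cuts which change with time and for random cuts.
\end{abstract}
\maketitle

\section{Introduction}

Solomon~\cite{Solomon} proved that the sums $D_\alpha$ of the distinguished
coset representatives of the Young subgroups of $\Sym_n$ span a ring. Mathas
and Orellana~\cite{MO} found a counterpart of this ring for the complex
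reflection group $\G$ of type $G(r,1,n)$, with a basis $E_\mu$ indexed by signed
compositions. One of the main reasons for studying these rings is that their
basis elements are shuffles. Up to a scalar, $D_\alpha$ is the probability
measure which cuts a deck into piles of sizes $\alpha_1,\alpha_2,\dots$ and
riffles the piles together. The element $E_\mu$ also gives a random colour to
each card in a negative pile. In this paper we determine how often each of
these shuffles has to be repeated in order to mix the deck.

The eigenvalues of the shuffles $D_\alpha$ are known~\cite{BHR,BrownDiaconis},
and there are sharp results for the separation distance~\cite{ADS,Nestoridi}.
The total variation distance is harder. Bayer and Diaconis~\cite{BD} used a
closed formula in the descent algebra to show that the ordinary riffle shuffle
has a cutoff at $\frac32\log_2n$. Diaconis, Fill and Pitman~\cite{DFP} treated
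the shuffles which insert the top $m$ cards at random. For riffle shuffles with
a fixed biased multinomial cut, Lalley~\cite{Lalley} found a lower bound and
Sellke~\cite{Sellke} proved cutoff. Sellke, Shi and Wang~\cite{SSW} extended
this to cuts into a fixed number of piles whose relative sizes have a limiting
distribution, which includes exact bisections. The last two papers find the
mixing time up to an error of $o(\log n)$ steps.

Our results apply to all compositions at once. Let $\alpha\ne(n)$ be a
composition of $n$. Put $p_j=\alpha_j/n$, $p=\max_jp_j$ and
$\lambda=\sum_jp_j^2$, and define $\theta\in[3,4]$ by
$\sum_jp_j^\theta=\lambda^2$. Theorem~\ref{formula} says that the mixing time of
$D_\alpha$, to any fixed accuracy, is
\begin{equation}\label{intro formula}
 \max\Big\{\frac{3+\theta}{4\log(1/\lambda)},\,\frac1{\log(1/p)}\Big\}\log n
 +O\Big(1+\frac{\log\log n}{\log(1/p)}\Big),
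\end{equation}
where the implied constant is absolute. The leading coefficient is the one that
Sellke found for a fixed multinomial cut. What is new is that it is correct for
every composition, however many parts it has and however it varies with $n$, and
that the error term is so small. Our proof also covers all multinomial cuts. In
particular, for a fixed biased riffle shuffle it narrows the cutoff window from
$o(\log n)$ to $O(\log\log n)$.

Theorem~\ref{main} is the corresponding result for $E_\mu$. It locates the
cutoff at the first time when an explicit number, which we call the energy, is
small. The colours can delay mixing, and Example~\ref{colours} exhibits a phase
transition caused by them. For $r=1$ we also allow the cut to change in an
arbitrary way from one shuffle to the next, provided that it always has a
reasonably large pile (Theorem~\ref{varying}). Finally, we prove cutoff for
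random cuts into $n^{o(1)}$ piles, without assuming a limiting distribution
(Theorem~\ref{random}).

The only algebra that we use is the multiplication rule of Mathas and Orellana.
It writes a product of shuffles as an average of basis elements $E_\gamma$, over
a random signed composition $\gamma$. Two of our ideas come from
\cite{Lalley,Sellke}. One is to bound the distance from above by an exponential
moment of the overlap of two random compositions (compare~\cite{MP}). The other
is to bound it from below by counting ascents in the ``cold spots'' of the deck.
The new step is an estimate for a product $E_\alpha E_\gamma E_\delta$ of three
\textit{fixed} basis elements. The first factor blurs the positions of the
blocks of $\gamma$ and the last factor breaks up most of these blocks. The middle
factor enters only through its largest part and its energy. The same energy controls a test which
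distinguishes the deck from a uniform one. So the two bounds meet before the
mixing time has been computed.

We do not determine the exact window or the limiting profile. The factor
$\log\log n$ in \eqref{intro formula} is not needed in the examples of
\cite{BD,DFP}, and we do not know whether it is ever needed.

Section~2 translates the multiplication rule into probability. In section~3 we
define the energy and estimate products of three basis elements. Section~4
describes the composition produced by a sequence of cuts, and section~5 shows
that large energy can be detected. The cutoff theorem is proved in section~6
and formula~\eqref{intro formula} in section~7. Section~8 deals with variable
cuts.

\section{Shuffles and the cyclotomic Solomon algebra}

Fix integers $r\ge1$ and $n\ge3$. We write the elements of $\G$ as pairs
$(\mathbf c,\pi)$, with $\mathbf c\in(\Z/r\Z)^n$ and $\pi\in\Sym_n$. This element
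adds $\mathbf c_i$ to the colour of the card in position $i$ and then moves the
card to position $\pi(i)$. Products are read from left to right.

A \textbf{signed composition} of $n$ is a sequence $\mu=(\mu_1,\dots,\mu_k)$ of
non-zero integers whose \textbf{sizes} $|\mu_j|$ add up to $n$. It divides
$\{1,\dots,n\}$ into consecutive \textbf{blocks}, each of which is positive or
negative. Let $|\mu|^+$ be the sum of the positive parts. Let $\mathscr E_\mu$ be
the set of $(\mathbf c,\pi)$ such that $\pi$ is increasing on every block and
$\mathbf c$ vanishes on every positive block. Then
$|\mathscr E_\mu|=r^{n-|\mu|^+}n!/\prod_j|\mu_j|!$. Set
\[E_\mu=\sum_{g\in\mathscr E_\mu}g\qquad\text{and}\qquad
  U_\mu=E_\mu/|\mathscr E_\mu|.\]
We regard $U_\mu$ as a probability measure. The uniform measure is
$U=U_{(-1,\dots,-1)}$. If $r=1$ then signs have no effect and $E_\mu$ is
Solomon's basis element. In this case we agree that no part, block or word is
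positive.

\begin{Point}[\protect{Mathas and Orellana~\cite[\S10]{MO}; for $r=1$
see~\cite{GR}}]\label{rule}
Suppose that $\mu$ and $\mu'$ are signed compositions of $n$. Then
\[E_\mu E_{\mu'}=\sum_Mr^{\wt(M)}E_{\comp(M)},\]
where $M=(m_{ij})$ runs over the non-negative integer matrices with row sums
$|\mu_i|$ and column sums $|\mu'_j|$. Here $\wt(M)$ is the sum of the $m_{ij}$ for
which $\mu_i$ and $\mu'_j$ are both negative. The signed composition $\comp(M)$
lists the non-zero entries of $M$ row by row, with a positive sign exactly when
$\mu_i$ and $\mu'_j$ are both positive.
\end{Point}

\begin{Defn}
A \textbf{cut} is a random labelling of $n$ cards by letters $1,\dots,k$, each of
which has a sign, of one of the following two kinds.
\begin{enumerate}
\item The \textbf{exact cut} of a signed composition $\mu$ is a uniformly random
labelling in which $j$ is used $|\mu_j|$ times. The letter $j$ has the sign of
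$\mu_j$, and we put $p_j=|\mu_j|/n$.
\item A \textbf{multinomial cut} labels the cards independently, using $j$ with
probability $p_j>0$.
\end{enumerate}
\end{Defn}

Let $\sigma$ be a sequence of $t$ independent cuts. It gives every card a
\textbf{word} of length $t$. A word is positive if all of its letters are
positive. Arrange the cards in the lexicographic order of their words. The sets
of cards with a common word are then the blocks of a random signed composition
$\gamma(\sigma)$, where a block is positive if its word is. Define
$U_\sigma=\E\,U_{\gamma(\sigma)}$. For a single exact cut this is $U_\mu$. For two
exact cuts we write $\mu*\mu'$ for the random composition $\gamma(\mu,\mu')$.

\begin{Lemma}\label{product}
Suppose that $\sigma$ and $\sigma'$ are sequences of cuts. Then
$U_\sigma U_{\sigma'}=U_{\sigma\sigma'}$.
\end{Lemma}

\begin{proof}
The labellings are exchangeable. So, by conditioning on the number of cards with
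each word, we may assume that $\sigma$ and $\sigma'$ are exact cuts $\mu$ and
$\mu'$. By (\ref{rule}), the matrix $M$ contributes $U_{\comp(M)}$ to
$U_\mu U_{\mu'}$ with the coefficient
$\prod_i|\mu_i|!\prod_j|\mu'_j|!/(n!\prod_{i,j}m_{ij}!)$. This is the probability
that exactly $m_{ij}$ cards have the word $ij$, for all $i$ and $j$.
\end{proof}

We write $\|\cdot\|$ for the total variation distance, so that
$\|X-U\|=\max_A|X(A)-U(A)|$. If $X$ is a probability measure on $\G$ then
$d(t)=\|X^t-U\|$ is weakly decreasing, and
$\tmix(\epsilon)=\min\{t:d(t)\le\epsilon\}$. A sequence of such measures has a
\textbf{cutoff} if $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for all
$0<\epsilon<1$.

Throughout, $C$ and $c$ are positive absolute constants which may change from
line to line. We assume that $n$ is larger than an absolute constant. Every
$o(1)$ tends to zero as $n\to\infty$, uniformly in all of the other data.

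Let $\gamma$ be a signed composition. Call a position \textbf{marked} if its
block is positive or has size at least $2$. Call it \textbf{active} if its block
is positive or if it is not the first position of its block. Let $M(\gamma)$ and
$S(\gamma)$ be the sets of marked and active positions, and let $f_\gamma$ be the
density of $U_\gamma$ with respect to $U$.

\begin{Lemma}\label{overlap}
Suppose that all parts of $\gamma$ and $\gamma'$ have size at most $D$. Then
$\E_U[f_\gamma f_{\gamma'}]\le(rD)^{|S(\gamma)\cap S(\gamma')|}$.
\end{Lemma}

\begin{proof}
The colours contribute a factor $r$ for each position which is positive for both
$\gamma$ and $\gamma'$. Let $h_i$, $h_i'$ and $h_i''$ be the rank of $i$ in its
block of $\gamma$, of $\gamma'$, and of their finest common coarsening,
respectively. The permutations contribute $\prod_ih_ih_i'/h_i''$. Since
$h_i''\ge\max(h_i,h_i')$, this is at most $\prod_i\min(h_i,h_i')$. Each factor
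here is at most $D$, and it is $1$ unless $i\in S(\gamma)\cap S(\gamma')$.
\end{proof}

\section{Products of three basis elements}

In this section we bound the distance from $U_\alpha U_\gamma U_\delta$ to $U$.
For an integer $b\ge1$, a \textbf{$b$--cell} is an interval $[ib,(i+1)b)$ with
$i\in\Z$, and a \textbf{$b$--run} is a set of $b$ consecutive $b$--cells.

\begin{Defn}
The \textbf{energy} of a finite measure $\nu$ on $\R$ is
\[\Phi(\nu)=\sup_{b\ge1}\ \sup_{\mathcal R}\ \frac1b\sum_{I\in\mathcal R}\nu(I)^2,\]
where $\mathcal R$ runs over the $b$--runs. The energy of a finite set is the
energy of its counting measure.
\end{Defn}

The reason for this definition is that a shuffle blurs a distance of $b^2$ by
about~$b$.

\begin{Lemma}\label{intervals}
Suppose that $b\ge1$ is real and that $I_1,I_2,\dots$ are disjoint intervals of
length at most $b$ which lie in an interval of length at most $b^2$. Then
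$\sum_i\nu(I_i)^2\le8b\,\Phi(\nu)$. In particular, if $\nu$ is supported on
$[0,n]$ then $\nu(\R)^2/8n\le\Phi(\nu)\le\nu(\R)^2$.
\end{Lemma}

\begin{proof}
Each $I_i$ meets at most two $\lceil b\rceil$--cells, and all of the $I_i$ are
covered by two $\lceil b\rceil$--runs. Hence the sum is at most
$4\lceil b\rceil\Phi(\nu)$. For the lower bound in the last claim take $b=n$.
The upper bound is clear.
\end{proof}

We first consider a single pile.

\begin{Lemma}\label{one pile}
Suppose that $M\subseteq\{1,\dots,n\}$ has energy at most $F$, where $F\ge1$. Let
$B$ and $B'$ be independent uniformly random $a$--subsets of $\{1,\dots,n\}$,
where $1\le a\le n/2$. Let $Z$ be the number of $h$ such that the $h$th smallest
elements of $B$ and $B'$ both lie in $M$. If $0\le\omega\le c/(F\log^2n)$ then
\[\E(1+\omega)^Z\le1+C\omega\,\frac an\,F\log^2n.\]
\end{Lemma}

\begin{proof}
Put $p=a/n$ and $m=\lceil a/2\rceil$. Let $Z^-$ and $Z^+$ count the relevant $h$
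among the first $m$ and the last $m$ indices. Then
$2(1+\omega)^Z\le(1+\omega)^{2Z^-}+(1+\omega)^{2Z^+}$. Below we use only the
conclusion of Lemma~\ref{intervals}, which is unchanged by reflecting $M$. So it
is enough to consider $Z^-$.

Let $S_1<S_2<\cdots$ be the times of the successes in an infinite sequence of
independent trials with success probability $p$. The law of the first $m$
elements of $B$ has density
\[\P\big(\Bin(n-S_m,p)=a-m\big)\big/\P\big(\Bin(n,p)=a\big)\]
with respect to the law of $(S_1,\dots,S_m)$, the density being $0$ if $S_m>n$.
The denominator is at least $c/\sqrt a$. As $p\le\frac12$, we have the standard
bound
\begin{equation}\label{mode}
 \P\big(\Bin(N,p)=j\big)\le C/\sqrt{1+Np}.
\end{equation}
Using \eqref{mode} when $Np\ge j/2$, and Chernoff's bound otherwise, gives
$\P(\Bin(N,p)=j)\le C/\sqrt{1+j}$ for all $N$. Hence the density is at most $C$.
Let $(S_h')$ be an independent copy of $(S_h)$ and put
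$Z_\infty=\#\{h:S_h,S_h'\in M\}$. It follows that
\[\E(1+\omega)^{2Z^-}-1\le C\big(\E(1+3\omega)^{Z_\infty}-1\big).\]

Let $\Psi=\sup_{x\ge0}\sum_{h\ge1}\P(x+S_h\in M)^2$, where $x$ is an integer. The
Markov property and the Cauchy--Schwarz inequality give
$\E\binom{Z_\infty}k\le\Psi^k$ for all $k$; this is Khasminskii's argument.
Therefore $\E(1+3\omega)^{Z_\infty}\le(1-3\omega\Psi)^{-1}$ if $3\omega\Psi<1$. It
remains to show that $\Psi\le CpF\log^2n$.

For $y,y'\ge1$ let $\kappa(y,y')$ be the probability that independent variables
$\Bin(y-1,p)$ and $\Bin(y'-1,p)$ are equal. Then
\[\sum_{h\ge1}\P(x+S_h\in M)^2=p^2\sum_{x+y,\;x+y'\in M}\kappa(y,y').\]
Fix a power of two $\ell\le2n$ and consider the terms with
$\ell/2<\max(y,y')\le\ell$. By \eqref{mode}, $\kappa(y,y')\le C/\sqrt{1+p\ell}$.
Put $b=C_0p^{-1}\sqrt{1+p\ell}\,\log n$ for a large constant $C_0$, so that
$b^2\ge\ell$. If $|y-y'|>b$ then $\kappa(y,y')\le n^{-4}$ by Bernstein's
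inequality. Dividing $(x,x+\ell]$ into intervals of length at most $b$ and applying
Lemma~\ref{intervals}, we see that there are at most $24bF$ terms with
$|y-y'|\le b$. These contribute at most $CpF\log n$. Summing over $\ell$ completes
the proof.
\end{proof}

The piles are dependent. We separate them with an inequality of the type proved
by Carlen, Lieb and Loss~\cite{CLL}; see also~\cite{BCLM}. We include the
semigroup proof for the version that we need.

\begin{Lemma}\label{BL}
Let $(B_j)$ and $(B_j')$ be independent uniformly random ordered set partitions
of $\{1,\dots,n\}$ with prescribed block sizes. Suppose that $g_j$ is a positive
function of $(B_j,B_j')$, for each $j$. Then
$\E\prod_jg_j\le\prod_j(\E g_j^2)^{1/2}$.
\end{Lemma}

\begin{proof}
Let $P_s$ be the semigroup in which each transposition acts at rate one on each
of the two partitions, independently. Then $v_j=(P_sg_j^2)^{1/2}$ is again a function of
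$(B_j,B_j')$. For a move $\phi$ put $\varrho_j=(v_j\circ\phi)/v_j$. Then
\[\frac{d}{ds}\,\E\prod_jv_j=\sum_\phi\E\Big[\prod_jv_j\cdot
   \sum_j\frac{\varrho_j^2-1}2\Big].\]
A transposition changes at most two blocks, so at most two of the $\varrho_j$
differ from~$1$. Hence $\sum_j(\varrho_j^2-1)/2\ge\prod_j\varrho_j-1$. As $\phi$
preserves the uniform measure, $\E[\prod_jv_j\cdot(\prod_j\varrho_j-1)]=0$. So the
derivative is non-negative. Now compare $s=0$ with $s\to\infty$.
\end{proof}

The next lemma describes the effect of the last factor.

\begin{Lemma}\label{thinning}
Suppose that the parts of $\eta$ have size at most $D$ and that
$|S(\eta)|\le n/2D$. Suppose that the parts of $\delta$ have size at most
$\epsilon n$ and that $|\delta|^+\le\epsilon n$. Then
$S(\eta*\delta)\subseteq S(\eta)$ and, for every set $H$,
\[\P\big(H\subseteq S(\eta*\delta)\big)\le(2D^2\epsilon)^{|H|}.\]
\end{Lemma}

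\begin{proof}
The inclusion is clear, so we may assume that $H\subseteq S(\eta)$. Fix the
$\eta$--labels. Reveal, one at a time, the $\delta$--labels of the cards in the
blocks of $\eta$ which meet $H$. There are at most $D|H|\le n/2$ of these cards.
Call a card bad if its label is positive or has already appeared in its block.
Whatever has been revealed so far, the next card is bad with probability at most
$D\epsilon n/(n/2)=2D\epsilon$. A block of $\eta$ contains at least as many bad
cards as positions of $S(\eta*\delta)$. So, if $H\subseteq S(\eta*\delta)$ then a
block containing $h$ elements of $H$ has at least $h$ bad cards. There are at most
$D^{|H|}$ ways to choose these cards in all of the blocks.
\end{proof}

\begin{Thm}\label{three}
Suppose that $\alpha$, $\gamma$ and $\delta$ are signed compositions of $n$ such
that
\begin{enumerate}
\item the parts of $\alpha$ have size at most $n/2$;
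\item the parts of $\gamma$ have size at most $D$ and $\Phi(M(\gamma))\le F$,
where $F\ge1$ and $32D^2F\le n$;
\item the parts of $\delta$ have size at most $\epsilon n$ and
$|\delta|^+\le\epsilon n$.
\end{enumerate}
Then $\|U_\alpha U_\gamma U_\delta-U\|^2\le CrD^5\epsilon^2F\log^2n$.
\end{Thm}

\begin{proof}
Put $\omega=4rD^5\epsilon^2$. We may assume that $\omega F\log^2n$ is smaller than
any given absolute constant, since otherwise there is nothing to prove.

Let $\eta=\alpha*\gamma$. To construct it, number the cards by their positions in
$\gamma$ and deal them into uniformly random piles $B_j$ of sizes $|\alpha_j|$.
The $j$th block of $\alpha$ is then filled by the cards of $B_j$ in increasing
order. The parts of $\eta$ have size at most $D$, and every active position of
$\eta$ holds a card from $M(\gamma)$. By Lemma~\ref{intervals},
$|S(\eta)|\le\sqrt{8nF}\le n/2D$.

Let $\eta'$ be an independent copy of $\eta$, with piles $B_j'$. By
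Lemma~\ref{product}, $U_\alpha U_\gamma U_\delta$ has density
$f=\E f_{\eta*\delta}$. Use Lemma~\ref{overlap}, the identity
$x^{|S|}=\sum_{H\subseteq S}(x-1)^{|H|}$ and Lemma~\ref{thinning} to obtain
\[\E_U[f^2]\le\E\sum_{H\subseteq S(\eta)\cap S(\eta')}(rD)^{|H|}
  (2D^2\epsilon)^{2|H|}=\E(1+\omega)^{|S(\eta)\cap S(\eta')|}.\]
The last exponent is at most $\sum_jZ_j$, where $Z_j$ is the variable of
Lemma~\ref{one pile} for $B_j$, $B_j'$ and $M(\gamma)$. By Lemmas~\ref{BL}
and~\ref{one pile},
\[\E_U[f^2]\le\prod_j\big(\E(1+3\omega)^{Z_j}\big)^{1/2}
  \le\exp\Big(C\omega F\log^2n\sum_j\frac{|\alpha_j|}n\Big)
  \le1+C\omega F\log^2n.\]
The square of the total variation distance is at most $\E_U[f^2]-1$.
\end{proof}

\section{The energy of a sequence of cuts}

Fix a sequence $\sigma$ of cuts. For a word $w$ let $p(w)$ be the probability
that a given card receives $w$, and let $p_2(w)$ be the probability that two
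given cards both receive it. Both are products over the letters of $w$. For an
exact cut the letter $j$ contributes $|\mu_j|(|\mu_j|-1)/n(n-1)$ to $p_2(w)$, and
for a multinomial cut it contributes $p_j^2$. Put
\[p(\sigma)=\max_wp(w),\qquad q(\sigma)=\sum_{w\text{ positive}}p(w),\qquad
  x(w)=n\sum_{v<w}p(v).\]
The intervals $I_w=[x(w),x(w)+np(w))$ partition $[0,n)$. We say that a card with
the word $w$ \textbf{lies over} the point $x(w)$. We call a card positive, or
marked, if its position in $\gamma(\sigma)$ is.

\begin{Defn}\label{energy}
Let $\nu_1$ be the measure with mass $np(w)$ at $x(w)$ for every positive word
$w$. Let $\nu_2$ be the measure with mass $n(n-1)p_2(w)$ at $x(w)$ for every word
$w$. The \textbf{energy} of $\sigma$ is $\Phi(\sigma)=\Phi(\nu)$, where
$\nu=\nu_1+\nu_2$.
\end{Defn}

The energy of $\sigma$ is not random. If $N$ cards have the word $w$ then
$\E N(N-1)=n(n-1)p_2(w)$. As $p_2(w)\le p(w)^2$, writing $y=np(w)$ we get
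\begin{equation}\label{p2}
 y^2-y\le n(n-1)p_2(w)\le y^2.
\end{equation}
The mass of an atom of $\nu$ is at most $\Phi(\sigma)^{1/2}$. So, for
$L\ge\log n$,
\begin{equation}\label{atom}
 \Phi(\sigma)\le L^{10}\quad\Longrightarrow\quad np(\sigma)\le L^3.
\end{equation}

We need two estimates which do not depend on the length of $\sigma$.

\begin{Lemma}\label{counts}
Suppose that $J$ is a lexicographic interval of words, or the set of positive
words in such an interval. Let $N$ be the number of cards whose words lie in $J$.
Then, with probability at least $1-Cn^{-10}$,
\[|N-\E N|\le C\big(\sqrt{\E N\log n}+\log n\big).\]
\end{Lemma}

\begin{proof}
In the second case call the negative letters forbidden. Then $J$ is an interval
in the set of words with no forbidden letter. If $|J|>1$, let $ujz$ and $uj'z'$ be
its first and last words, where $j<j'$ are letters. Then $J$ is the disjoint union
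of three sets: the words $ujv$ with $v\ge z$, the words $uiv$ with $j<i<j'$, and
the words $uj'v$ with $v\le z'$.

For each of these sets we can reorder the alphabets so that the set is an upper
set in the product order. In a place where the letter is prescribed, put the
permitted letters on top. In the later places put the forbidden letters at the
bottom and order the others naturally, or in reverse for the third set. A single
word is treated in the same way.

A uniformly random permutation of a list of real numbers is negatively
associated. This property is preserved by independent unions and by increasing
functions of disjoint sets of variables~\cite{JP}. Hence, for each of the three
sets, the $n$ indicators that the cards have their words in the set are negatively
associated. The Chernoff bounds therefore apply to their sum~\cite{DR}, and the
lemma follows.
\end{proof}

Call a word $w$ \textbf{rare} if $p(w)<n^{-4}$. The rare words contribute at most
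$n^{-2}$ to $\nu_2(\R)$. So, with probability at least $1-n^{-2}$, no two cards
share a rare word.

\begin{Lemma}\label{pairs}
Suppose that $h\le\lceil\log n\rceil$ and that the words $w_1,\dots,w_h$ are not
rare. Fix $h$ disjoint pairs of cards. The probability that both cards of the
$i$th pair receive $w_i$, for all $i$, is at most $(1+o(1))\prod_ip_2(w_i)$.
\end{Lemma}

\begin{proof}
The cuts are independent and there is no error for a multinomial cut. Consider an
exact cut and label the pairs in turn. Suppose that the current pair is to receive
a letter which is used $a$ times in all. Suppose that $e$ earlier pairs have this
letter and $e'$ have another one. The conditional probability is
\[\frac{(a-2e)(a-2e-1)}{(n-2e-2e')(n-2e-2e'-1)}
  \le\frac{a(a-1)}{(n-2e')(n-2e'-1)}\le\frac{a(a-1)}{n(n-1)}\exp(Ce'/n).\]
The total of the numbers $e'$, over all pairs and all cuts, is at most the sum of
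the Hamming distances between the $w_i$. Of two different letters, one has
probability at most $\frac12$. So two words which are not rare differ in at most
$8\log_2n$ places. The total error is therefore at most $\exp(Ch^2\log n/n)$.
\end{proof}

For an integer $0\le a\le n$ let $Y(a)$ be the number of cards which lie over
$[0,a)$. The cards over $[a,a')$ occupy the positions in $(Y(a),Y(a')]$.

\begin{Prop}\label{typical}
Suppose that $L\ge\log n$ and that $np(\sigma)\le L^2$. Then, with probability
$1-o(1)$, the following hold for all intervals $I=[a,a')\subseteq[0,n)$ with
integer endpoints.
\begin{enumerate}
\item $|Y(a')-Y(a)-(a'-a)|\le2L^2\sqrt{a'-a}$. In particular, the parts of
$\gamma(\sigma)$ have size at most $3L^2$.
\item At least $\nu_1(I)/2-L^2$ positive cards lie over $I$.
\item At most $L^4(1+\nu(I))$ marked cards lie over $I$.
\end{enumerate}
\end{Prop}

\begin{proof}
There are at most $n^2$ intervals. The expected number of cards over $I$ differs
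from $a'-a$ by at most $L^2$. So Lemma~\ref{counts} gives (a) and (b). It also
shows that at most $2\nu_1(I)+L^2$ positive cards lie over $I$.

Let $N$ be the number of words $w$, with $x(w)\in I$, which are not rare and
belong to at least two cards. Put $h=\lceil\log n\rceil$. By Lemma~\ref{pairs},
$\E[N(N-1)\cdots(N-h+1)]\le2\nu_2(I)^h$. By Markov's inequality,
$N\le e^{10}\nu_2(I)+h$ with probability at least $1-2n^{-10}$. Each of these
words belongs to at most $3L^2$ cards, so (c) follows.
\end{proof}

\begin{Cor}\label{small}
Suppose that $L\ge\log n$ and that $\Phi(\sigma)\le L^{10}$. Then, with
probability $1-o(1)$, the parts of $\gamma=\gamma(\sigma)$ have size at most
$L^5$ and $\Phi(M(\gamma))\le L^{37}$.
\end{Cor}

\begin{proof}
By \eqref{atom} we can apply Proposition~\ref{typical} with $L^2$ in place of $L$.
Assume that its conclusions hold. Then the parts have size at most $3L^4$. By (a),
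an integer interval of length $y\ge16L^8$ has at least $y/2$ cards over it. Hence
any $m\ge1$ consecutive cards lie over an interval of length at most $L^{10}m$.

Fix a $b$--run of positions and put $b'=\lceil L^{10}b\rceil$. The cards in one of
its cells lie over at most two $b'$--cells. The cards in the whole run lie over at
most $b+1\le b'$ consecutive $b'$--cells $I$. So, by (c), the sum of the squares of
the numbers of marked positions in the cells of the run is at most
\[2\sum_IL^{16}(1+\nu(I))^2\le4L^{16}(b+1+b'L^{10})\le L^{37}b.\qedhere\]
\end{proof}

\section{Detecting large energy}

We now show that $U_\sigma$ is far from uniform when $\Phi(\sigma)$ is large. For
a set $\Omega$ of positions define two functions of $(\mathbf c,\pi)\in\G$ by
\[X_1(\Omega)=\sum_{i\in\Omega}\Big(1_{\{\mathbf c_i=0\}}-\frac1r\Big)
 \quad\text{and}\quad
 X_2(\Omega)=\sum_{i,\,i+1\in\Omega}\Big(1_{\{\pi(i)<\pi(i+1)\}}-\frac12\Big).\]
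Both have mean zero under $U$.

\begin{Lemma}\label{statistics}
Suppose that $\gamma$ is a signed composition and that $\Omega$ is a union of at
most $m$ intervals. The following hold under $U_\gamma$.
\begin{enumerate}
\item The mean of $X_1(\Omega)$ is $1-1/r$ times the number of positive positions
in~$\Omega$.
\item The mean of $X_2(\Omega)$ is at least $\frac16\sum(k-1)-m$, where the sum is
over the sizes $k$ of the blocks contained in $\Omega$.
\item Each of $X_1(\Omega)$ and $X_2(\Omega)$ differs from its mean by at least
$z$ with probability at most $4\exp(-z^2/2|\Omega|)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The colours are independent, which gives (a) and the first half of (c). To sample
$\pi$, take $n$ independent uniform real numbers, sort them within each block and
record their relative order. The terms of $X_2$ inside a block are equal to
$\frac12$. The term at a boundary depends only on the two adjacent blocks, so the
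terms at alternate boundaries are independent. Hoeffding's inequality now gives
the rest of (c).

The boundary between blocks of sizes $k$ and $l$ is an ascent with probability
$1/\binom{k+l}k$. Put $g(k)=\frac12-\frac1{k+1}$. We claim that
$\frac12-1/\binom{k+l}k\le g(k)+g(l)$. Assume that $k\le l$. There is equality if
$k=1$, and the right hand side is at least $\frac12$ if $k\ge3$. If $k=2$ then the
claim reduces to $(l-1)(l-2)\ge0$. So a block of size $k$ contained in $\Omega$
contributes at least $\frac{k-1}2-2g(k)\ge\frac{k-1}6$ to the mean. Each maximal
interval of $\Omega$ meets at most two other blocks, and each of these contributes
at least $-\frac12$. This proves (b).
\end{proof}

\begin{Thm}\label{lower}
Suppose that $L\ge\log n$ and that $\Phi(\sigma)>L^{10}$. Then there is a set
$A\subseteq\G$ such that $U(A)\le e^{-L^2}$ and $U_\sigma(A)=1-o(1)$.
\end{Thm}

\begin{proof}
Suppose first that $np(w)>L^2$ for some word $w$. By Lemma~\ref{counts}, at least
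$L^2/2$ cards have this word with probability $1-o(1)$. Let $A$ be the event that
$\pi$ increases along some $\lceil L^2/2\rceil$ consecutive positions. Then
$U(A)\le n/\lceil L^2/2\rceil!\le e^{-L^2}$, as required.

Now suppose that $np(\sigma)\le L^2$, so that Proposition~\ref{typical} applies.
There is an $e\in\{1,2\}$ and a $b$--run on which
$\sum_I\nu_e(I)^2>bL^{10}/4$. We may assume that this run starts at an integer
$a$ with $0\le a<n$. The cells with $\nu_e(I)<L^5/4$ contribute at most
$bL^{10}/16$ to the sum. The masses of the other cells fall into at most $C\log n$
dyadic ranges. So we can select $m$ cells of the run, and a number $N\ge L^5/4$,
such that
\begin{equation}\label{selected}
 \nu_e(I)\ge N\text{ for each selected cell }I,\qquad\text{and}\qquad
 mN^2\ge cbL^9.
\end{equation}
For each selected cell $[a+ib,a+(i+1)b)$ take the integers in
$(ib-2L^2b,\,(i+1)b+2L^2b]$, and let $\Omega$ be the union of these sets. Then
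$|\Omega|\le6L^2bm$. Put $\Omega_y=(\Omega+y)\cap\{1,\dots,n\}$ and
$z=mN/80L^2$, and define
\[A=\{X_e(\Omega_y)\ge z\text{ for some }y\in\{0,\dots,n\}\}.\]
By \eqref{selected}, $z^2/|\Omega|\ge cL^3$. Hence $U(A)\le e^{-L^2}$ by
Lemma~\ref{statistics}(c).

Let $\gamma=\gamma(\sigma)$. By Lemma~\ref{statistics}(c) again, it is enough to
show that, with probability $1-o(1)$, the mean of $X_e(\Omega_{Y(a)})$ under
$U_\gamma$ is at least $2z$. The run has length $b^2$. So
Proposition~\ref{typical}(a) shows that $\Omega_{Y(a)}$ contains the positions of
all of the cards which lie over the selected cells.

If $e=1$ then $r\ge2$. By Proposition~\ref{typical}(b), at least $mN/3$ of these
cards are positive. The mean is therefore at least $mN/6\ge2z$.

Suppose that $e=2$. Let $R$ be the number of ordered pairs of distinct cards which
lie over the selected cells and share a word that is not rare. Then
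$\E R\ge mN-1$. If two cards have the word $w$ then a given third card has it with
conditional probability at most $p(w)\le L^2/n$. Together with Lemma~\ref{pairs}
this gives
\[\E R^2\le(1+o(1))(\E R)^2+(4L^2+2)\,\E R.\]
As $N\ge L^5/4$, Chebyshev's inequality shows that $R\ge mN/2$ with probability
$1-o(1)$. A block of size $k\le3L^2$ contains $k(k-1)$ ordered pairs. So, by
Lemma~\ref{statistics}(b), the mean is at least $mN/36L^2-m\ge2z$.
\end{proof}

\section{The cutoff theorem}

Sections~3 and~4 combine to give a converse to Theorem~\ref{lower}, at the cost of
a few extra cuts.

\begin{Prop}\label{upper}
Suppose that $\max(r,\log n)\le L\le n^{1/50}$. Let $\rho$, $\sigma$ and $\rho'$ be
sequences of cuts such that
\[p(\rho)\le L^{-1},\qquad\Phi(\sigma)\le L^{10}\qquad\text{and}\qquad
  p(\rho'),\,q(\rho')\le L^{-100}.\]
Then $\|U_{\rho\sigma\rho'}-U\|=o(1)$.
\end{Prop}

\begin{proof}
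By Lemma~\ref{product}, $U_{\rho\sigma\rho'}=\E[U_\alpha U_\gamma U_\delta]$, where
$\alpha=\gamma(\rho)$, $\gamma=\gamma(\sigma)$ and $\delta=\gamma(\rho')$ are
independent. Take $D=L^5$, $F=L^{37}$ and $\epsilon=L^{-33}$. Then $32D^2F\le n$
and $\epsilon n\ge2$.

The expected number of ordered pairs of cards in a common block of $\alpha$ is at
most $n^2p(\rho)$. So $\alpha$ has a part larger than $n/2$ with probability at
most $8/L$. In the same way, $\delta$ has a part larger than $\epsilon n$ with
probability at most $2p(\rho')/\epsilon^2$. Also, $|\delta|^+>\epsilon n$ with
probability at most $q(\rho')/\epsilon$. Hence, using Corollary~\ref{small}, the
hypotheses of Theorem~\ref{three} hold with probability $1-o(1)$. When they hold,
$\|U_\alpha U_\gamma U_\delta-U\|^2\le C/L$. The result follows by convexity.
\end{proof}

Fix a cut $\mu$, which may be exact or multinomial, and write $\mu^t$ for the
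sequence of $t$ independent copies of it. Put
\[p=p(\mu),\qquad q=q(\mu),\qquad\beta=\max(p,q).\]
If $\beta=1$ then either the order of the cards or their colours never change. So
we assume that $\beta<1$, and set $\tau=1/\log(1/\beta)$. We come now to our main
result.

\begin{Thm}\label{main}
Suppose that $r\le n^{1/50}$ and that $\mu$ is a cut with $\beta<1$. Put
$L=\max(r,\log n)$ and $s=\lceil100\tau\log L\rceil$, and let $T$ be the least
integer $t\ge0$ such that $\Phi(\mu^t)\le L^{10}$. Then
\[\|U_\mu^{T-1}-U\|=1-o(1)\qquad\text{and}\qquad\|U_\mu^{T+2s}-U\|=o(1),\]
uniformly in $r$ and $\mu$. Moreover,
\[\tau\big(\tfrac12\log n-6\log L\big)\le T\le2\tau\log n+1.\]
\end{Thm}

\begin{proof}
The measure $\nu$ of $\mu^t$ satisfies $nq^t\le\nu(\R)\le nq^t+n^2p^t$. If
$t\ge2\tau\log n$ then $\nu(\R)\le2$, so $T\le2\tau\log n+1$. At time $T$ we have
$nq^{2T}\le8L^{10}$ by Lemma~\ref{intervals} and $np^T\le L^3$ by \eqref{atom}.
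These give the lower bound for $T$, and show that $T\ge1$.

The first estimate for the distance is Theorem~\ref{lower}, applied to
$\mu^{T-1}$. The second is Proposition~\ref{upper}, with $\sigma=\mu^T$ and
$\rho=\rho'=\mu^s$.
\end{proof}

Thus, for each fixed $0<\epsilon<1$ and all large $n$, we have
$T\le\tmix(\epsilon)\le T+2s$ for every cut. The mixing time has order
$1+\tau\log n$, and the window has order at most $1+\tau\log L$.

\begin{Cor}\label{cutoff}
Suppose that $\log r_n=o(\log n)$. For each $n$ let $\mu^{(n)}$ be a signed
composition of $n$, or a multinomial cut, with $\beta<1$. If the mixing times of
the measures $U_{\mu^{(n)}}$ on $G_{r_n,n}$ tend to infinity then these measures
have a cutoff.
\end{Cor}

\begin{proof}
The mixing times tend to infinity only if $\tau\log n\to\infty$. In this case
$s/T\to0$, since $\log L=o(\log n)$.
\end{proof}

\begin{Example}\label{colours}
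Fix $r\ge2$ and $1\le j<k$. Suppose that $k$ divides $n$, and let $\mu$ have $k$
parts of size $n/k$, exactly $j$ of which are positive. Put $\chi=\log j/\log k$,
so that $q=k^{\chi-1}$. For $t=O(\log n)$ we have $\nu_2(\R)\asymp n^2k^{-t}$,
where the implied constants depend on $k$. By Lemma~\ref{intervals} we need only
consider $t\ge\log_kn$. Then $\nu_2$ is evenly spread, so its energy has order
$n^3k^{-2t}$.

The measure $\nu_1$ is carried by a Cantor set of dimension $\chi$. If $v$ is a
positive initial segment of a word and $y=np(v)$, then the words which start with
$v$ have $\nu_1$--mass $n^{1-\chi}q^ty^\chi$. For $b\le\sqrt n$, a $b$--run meets at
most $O(b^\chi)$ of the corresponding intervals with $y\asymp b$, and this order is
attained. Larger values of $b$ change the energy by a bounded factor. Therefore
\[\Phi(\mu^t)\asymp n^3k^{-2t}+n^{2-2\chi}q^{2t}\max_{1\le b\le\sqrt n}b^{3\chi-1}.\]
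By Theorem~\ref{main},
\[\tmix(\epsilon)=\max\Big\{\frac32,\,\frac{3-\chi}{4-4\chi}\Big\}\log_kn
  +O(\log\log n).\]
So the colours change the leading term if and only if $j>k^{3/5}$.
\end{Example}

\section{The mixing time for the symmetric group}

For the rest of the paper $r=1$. Then $\nu=\nu_2$ and, for a single cut,
$\tau=1/\log(1/p)$. Suppose that $p<1$ and put $\lambda=\sum_jp_j^2$, so that
$p^2\le\lambda\le p$. Since $\sum_jp_j^4\le\lambda^2\le\sum_jp_j^3$, there is a
unique $\theta\in[3,4]$ such that $\sum_jp_j^\theta=\lambda^2$. Define
\[t_*=\max\Big\{\frac{3+\theta}{4\log(1/\lambda)},\,\tau\Big\}\log n.\]

\begin{Thm}\label{formula}
Suppose that $0<\epsilon<1$ and that $n$ is sufficiently large in terms of
$\epsilon$. Then, for every composition $\mu\ne(n)$ of $n$ and every multinomial
cut $\mu$ with $p<1$, the mixing time of $U_\mu$ satisfies
\[|\tmix(\epsilon)-t_*|\le C(1+\tau\log\log n).\]
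\end{Thm}

\begin{proof}
Let $L=\log n$. By Theorem~\ref{main} it is enough to prove this with $T$ in place
of $\tmix(\epsilon)$. If $\lambda<n^{-1/4}$ then $\tau\log n\le8$, so $T$ and $t_*$
are both bounded. We may therefore assume that $\lambda\ge n^{-1/4}$.

Let $\nu$ be the measure of $\mu^t$. For a word $v$ of length $|v|\le t$ put
$y_v=np(v)$. Its interval $I_v$ is the union of the intervals of its extensions. So
$\nu(I_v)=n(n-1)p_2(v)\lambda_2^{t-|v|}$, where $\lambda_2=\lambda$ for a
multinomial cut and $\lambda_2=\lambda-(1-\lambda)/(n-1)$ for an exact cut. Since
$1-\lambda\le2/\tau$, we have $(\lambda_2/\lambda)^t\ge\frac12$ for $t\le T$. By
\eqref{p2},
\begin{equation}\label{cylinder}
 \nu(I_v)\le y_v^2\lambda^{t-|v|},\qquad\text{and}\qquad
 \nu(I_v)\ge\tfrac14y_v^2\lambda^{t-|v|}\ \text{ if $y_v\ge2$ and $t\le T$}.
\end{equation}

For $b\ge1$, say that $v$ is $b$--stopped if $y_v\le b$ and no proper initial
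segment of $v$ has this property. These words have length at most
$h=\lceil\tau\log n\rceil$, and their intervals partition $[0,n)$. Choose letters
independently, using $j$ with probability $p_j^\theta\lambda^{-2}$. Starting from a
word $z$ with $y_z>b$, append such letters until a $b$--stopped word $V$ is
reached. Then, for any function $f$,
\begin{equation}\label{tilt}
 \sum_vy_v^\theta\lambda^{-2|v|}f(v)=y_z^\theta\lambda^{-2|z|}\,\E f(V),
\end{equation}where the sum is over the $b$--stopped extensions of $z$. Note also that
\begin{equation}\label{minor}
 h\sum_{p_j\le1/2}p_j\le2h(1-p)\le4\log n.
\end{equation}

We first bound $T$ from below. By \eqref{atom},
$T\ge\tau(\log n-3\log L)\ge\frac12\tau\log n$. Take $t=T$, $b=\sqrt n$ and $z$
empty. The $b$--stopped words have length at most $T$. Put
$\xi=\lambda/(3\sqrt{\log n})$. By \eqref{minor}, the probability that one of the
first $h$ random letters has $p_j<\xi$ is at most
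$4\xi^2\lambda^{-2}\log n<\frac12$. Hence $y_V\ge\xi\sqrt n\ge2$ with probability
at least $\frac12$. By Lemma~\ref{intervals}, \eqref{cylinder} and \eqref{tilt},
\[8\sqrt n\,L^{10}\ge\sum_v\nu(I_v)^2
 \ge c\lambda^{2T}n^\theta\,\E\big[y_V^{4-\theta};\,y_V\ge\xi\sqrt n\big]
 \ge c\,\xi\lambda^{2T}n^{(4+\theta)/2}.\]
Take logarithms and use $1/\log(1/\lambda)\le\tau$. Together with the first bound
for $T$, this gives $T\ge t_*-C(1+\tau\log L)$.

For the upper bound suppose that $t\ge t_*$, so that $t\ge h$, and fix a $b$--run.
The $b$--stopped intervals which meet a given cell have total length at most $3b$,
and each of them meets at most two cells. By \eqref{cylinder} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{run}
 \frac1b\sum_I\nu(I)^2\le6\lambda^{2t}\sum_vy_v^3\lambda^{-2|v|},
\end{equation}
where $v$ runs over the $b$--stopped words whose intervals meet the run. Group
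these words according to their $b^2$--stopped initial segments $z$, and put
$\ell=\min(b^2,n)$. Then $y_z\le\ell$, $\sum_zy_z\le3\ell$ and
$|z|\le1+\tau\log(n/\ell)$.

Suppose that $y_z>b$. If the last letter of $V$ is $j$ then $y_V>bp_j$. So, by
\eqref{minor},
\[\E\,y_V^{3-\theta}\le b^{3-\theta}
  \Big(2+h\lambda^{-2}\sum_{p_j\le1/2}p_j^3\Big)\le Kb^{3-\theta},
  \qquad\text{where }K=6\lambda^{-2}\log n.\]
By \eqref{tilt}, and since $b\ge\sqrt\ell$, the extensions of $z$ contribute at most
$Ky_z\lambda^{-2|z|}\ell^{(\theta+1)/2}$ to the sum in \eqref{run}. The same bound
holds if $y_z\le b$, because then $v=z$ and $y_z^2\le\ell^{(\theta+1)/2}$. Summing
over $z$,
\[\Phi(\mu^t)\le C\lambda^{2t-4}\log n\cdot\max_{1\le\ell\le n}
   \lambda^{-2\tau\log(n/\ell)}\ell^{(\theta+3)/2}.\]
The expression being maximized is a constant times a power of $\ell$. So the
maximum occurs at $\ell=1$ or at $\ell=n$, and it equals $\lambda^{-2t_*}$. Hence
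$\Phi(\mu^t)\le L^{10}$ when $t\ge t_*+2$, and $T\le t_*+3$.
\end{proof}

\begin{Example}
For $k$ equal piles we have $\lambda=1/k$ and $\theta=3$, so that
$t_*=\frac32\log_kn$. This now holds for any $k$ dividing $n$. For $\mu=(1,n-1)$
the second term is the larger one and $t_*\sim n\log n$. These values agree with
\cite{BD} and \cite{DFP}.
\end{Example}

\section{Variable cuts}

Theorem~\ref{lower} and Proposition~\ref{upper} do not require the cuts to be
equal. To make use of this, we show that inserting a few cuts does not change the
energy very much.

\begin{Lemma}\label{insertion}
Suppose that $r=1$. Let $\sigma=\sigma_1\sigma_2$ and
$\sigma'=\sigma_1\rho\sigma_2$ be sequences of cuts, where $P=p(\rho)\ge2/n$. Then
$cP^4\Phi(\sigma)\le\Phi(\sigma')\le C\Phi(\sigma)$.
\end{Lemma}

\begin{proof}
Let $\nu$ and $\nu'$ be the measures of $\sigma$ and $\sigma'$. For words $v$ of
$\sigma_1$ and $u$ of $\rho$, let $A_{v,u}$ be the increasing affine bijection from
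$I_v$ to $I_{vu}$. It has slope $p(u)$. Then $\nu'$ is the sum, over $v$ and $u$, of
$p_2(u)$ times the image of $\nu|_{I_v}$ under $A_{v,u}$. Fix a $b$--run, let $W$ be
the union of its cells, and intersect all intervals with $[0,n)$.

For the first inequality choose $u$ with $p(u)=P$. By \eqref{p2},
$p_2(u)\ge P^2/2$. The maps $A_{v,u}$ combine to give a strictly increasing map $A$
of $[0,n)$ into itself. Any interval splits into at most three pieces: the union of
the $I_v$ that it contains, and its intersections with at most two other $I_v$.
The map $A$ does not increase the diameter of any of these pieces. Split $W$ and
each of its cells in this way. Each piece $J$ of a cell lies in a piece of $W$, and
$\nu(J)\le2P^{-2}\nu'(A(J))$. The convex hulls of the sets $A(J)$ are disjoint. So
three applications of Lemma~\ref{intervals} give
$\sum_I\nu(I)^2\le CP^{-4}b\,\Phi(\sigma')$.

For the second inequality call $v$ short if $I_v$ has length at most $b$, and long
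otherwise. Note that $\nu'(I_v)\le\nu(I_v)$. So the short words contribute to
$\nu'(I)$ at most the $\nu$--mass of the cell $I$ and its two neighbours. The squares
of these contributions add up to at most $Cb\,\Phi(\sigma)$.

A cell meets at most two long intervals $I_v$. By the Cauchy--Schwarz inequality,
\[\nu'(I\cap I_v)^2\le\Big(\sum_up(u)^2\nu(A_{v,u}^{-1}I)\Big)^2
   \le\sum_up(u)^3\nu(A_{v,u}^{-1}I)^2.\]
Fix $u$. The intervals $A_{v,u}^{-1}I$ are disjoint and have length at most
$b/p(u)$. Those with $I_v\subseteq W$ lie in $W$. At most two other $I_v$ meet $W$,
and for each of them these intervals lie in an interval of length $b^2/p(u)$. By
Lemma~\ref{intervals},
$\sum_{v,I}\nu(A_{v,u}^{-1}I)^2\le24b\,\Phi(\sigma)/p(u)$. As $\sum_up(u)^2\le1$,
the result follows.
\end{proof}

\begin{Thm}\label{varying}
Suppose that $r=1$ and that $\log n\le L\le n^{1/150}$. Let
$\mu^{(1)},\mu^{(2)},\dots$ be any cuts such that $p(\mu^{(i)})\ge1/L$ for all $i$,
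and put $\sigma_t=(\mu^{(1)},\dots,\mu^{(t)})$. Suppose that $T$ is the least
integer such that $\Phi(\sigma_T)\le L^{10}$. Then
$\|U_{\sigma_{T-1}}-U\|=1-o(1)$, and $\|U_{\sigma_t}-U\|=o(1)$ whenever
$\prod_{T<i\le t}p(\mu^{(i)})\le L^{-300}$.
\end{Thm}

\begin{proof}
The first claim is Theorem~\ref{lower}. By \eqref{atom},
$p(\sigma_T)\le L^{-3}$. Write $\sigma_T=\rho\sigma$, where $\rho$ is the shortest
initial segment with $p(\rho)\le L^{-3}$. Then $p(\rho)\ge L^{-4}$. By
Lemma~\ref{insertion}, $\Phi(\sigma)\le CL^{26}\le L^{30}$. Now apply
Proposition~\ref{upper} with $L^3$ in place of $L$.
\end{proof}

For example, suppose that every cut has at most $k$ piles and that its largest pile
has at most a fraction $p_0$ of the deck, where $k$ and $p_0<1$ are fixed. Then the
distance falls from $1-o(1)$ to $o(1)$ within $O(\log\log n)$ shuffles, whatever the
sequence of cuts is.

Finally, we consider convex combinations of the basis elements.

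\begin{Thm}\label{random}
Suppose that $r=1$. For each $n$ let $\alpha$ be a random composition of $n$ with at
most $k$ parts, and put $\kappa=\E\log(1/p(\alpha))$. If $k\le n^{o(1)}$ and
$\kappa\ge n^{-o(1)}$ then the measures $\E\,U_\alpha$ have a cutoff, at a time of
order $\log n/\kappa$.
\end{Thm}

\begin{proof}
Let $\sigma_t$ be the sequence of the exact cuts of $t$ independent copies of
$\alpha$. Then $(\E\,U_\alpha)^t=\E\,U_{\sigma_t}$. The variable
$\xi_t=\log(1/p(\sigma_t))$ is a sum of $t$ independent terms in $[0,\log k]$. It
has mean $t\kappa$ and variance at most $t\kappa\log k$. Put
\[y_t=\log\max(1,\Phi(\sigma_t))\in[0,4\log n]\qquad\text{and}\qquad
  t_1=\lceil3\log n/\kappa\rceil.\]

Suppose that $t\le t_1$. Divide the cuts into consecutive groups of
$g=\lceil1/\kappa\rceil$ cuts, where the last group may be shorter. Deleting a group
$\rho$ changes $y_t$ by at most $C(1+\log(1/p(\rho)))$. This is
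Lemma~\ref{insertion} if $p(\rho)\ge2/n$, and otherwise it follows from the range of
$y_t$. Since $1\le g\kappa\le1+\log k$, the Efron--Stein
inequality~\cite[Theorem~3.1]{BLM} gives
\[\Var y_t\le C\lceil t/g\rceil\,\E(1+\xi_g)^2
  \le C\,\frac{\log n}{g\kappa}\cdot g\kappa\log k=C\log n\log k.\]
By our hypotheses we can choose $L\ge kt_1\log n$ such that $\log L=o(\log n)$ and
$\sqrt{\log n\log k}=o(\log L)$. Then, for each $t\le t_1$, we have
$|y_t-\E y_t|\le\log L$ with probability tending to $1$, uniformly in $t$.

With probability tending to $1$ we have $\xi_{t_1}\ge2\log n$, and then $y_{t_1}=0$.
If $t\le\log n/2\kappa$ then, with probability tending to $1$, we have
$\xi_t\le\frac23\log n$, and then $y_t\ge\log n$ by \eqref{p2}. So, if $T$ is the
least integer with $\E y_T\le11\log L$, then $\log n/2\kappa<T\le t_1$.

With probability tending to $1$ we have $\Phi(\sigma_{T-1})>L^{10}$. There are at
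most $n^{kt_1}\le e^L$ possible sequences $\sigma_{T-1}$. Let $A$ be the union of the
sets given by Theorem~\ref{lower} for those sequences whose energy exceeds $L^{10}$.
Then $U(A)\le e^{L-L^2}$ and $\E\,U_{\sigma_{T-1}}(A)\to1$. Hence $d(T-1)\to1$.

Put $s=\lceil300\log L/\kappa\rceil$. With probability tending to $1$ we have
$\Phi(\sigma_T)\le L^{12}$ and $p(\sigma_s)\le L^{-200}$. Proposition~\ref{upper},
with $L^2$ in place of $L$, and convexity show that $d(T+2s)\to0$. Finally,
$s/T\to0$ because $\log L=o(\log n)$ and $\kappa\le\log k=o(\log n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} S.~Assaf, P.~Diaconis and K.~Soundararajan,
\textit{Riffle shuffles with biased cuts}, Discrete Math. Theor. Comput. Sci.
Proc. \textbf{AR} (2012), 445--456.

\bibitem{BCLM} F.~Barthe, D.~Cordero-Erausquin, M.~Ledoux and B.~Maurey,
\textit{Correlation and Brascamp--Lieb inequalities for Markov semigroups},
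Int. Math. Res. Not. (2011), 2177--2216.

\bibitem{BD} D.~Bayer and P.~Diaconis, \textit{Trailing the dovetail shuffle to its
lair}, Ann. Appl. Probab. \textbf{2} (1992), 294--313.

\bibitem{BHR} P.~Bidigare, P.~Hanlon and D.~Rockmore, \textit{A combinatorial
description of the spectrum for the Tsetlin library and its generalization to
hyperplane arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \textit{Concentration
inequalities}, Oxford University Press, 2013.

\bibitem{BrownDiaconis} K.~S. Brown and P.~Diaconis, \textit{Random walks and
hyperplane arrangements}, Ann. Probab. \textbf{26} (1998), 1813--1854.

\bibitem{CLL} E.~Carlen, E.~H. Lieb and M.~Loss, \textit{An inequality of Hadamard
type for permanents}, Methods Appl. Anal. \textbf{13} (2006), 1--17.

\bibitem{DFP} P.~Diaconis, J.~A. Fill and J.~Pitman, \textit{Analysis of top to
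random shuffles}, Combin. Probab. Comput. \textbf{1} (1992), 135--155.

\bibitem{DR} D.~Dubhashi and D.~Ranjan, \textit{Balls and bins: a study in negative
dependence}, Random Structures Algorithms \textbf{13} (1998), 99--124.

\bibitem{GR} A.~M. Garsia and J.~Remmel, \textit{Shuffles of permutations and the
Kronecker product}, Graphs Combin. \textbf{1} (1985), 217--263.

\bibitem{JP} K.~Joag-Dev and F.~Proschan, \textit{Negative association of random
variables, with applications}, Ann. Statist. \textbf{11} (1983), 286--295.

\bibitem{Lalley} S.~P. Lalley, \textit{On the rate of mixing for $p$-shuffles},
Ann. Appl. Probab. \textbf{10} (2000), 1302--1321.

\bibitem{MO} A.~Mathas and R.~C. Orellana, \textit{Cyclotomic Solomon algebras},
Adv. Math. \textbf{219} (2008), 450--487; arXiv:0801.0874.

\bibitem{MP} J.~Miller and Y.~Peres, \textit{Uniformity of the uncovered set of
random walk and cutoff for lamplighter chains}, Ann. Probab. \textbf{40} (2012),
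535--577.

\bibitem{Nestoridi} E.~Nestoridi, \textit{Optimal strong stationary times for random
walks on the chambers of a hyperplane arrangement}, Probab. Theory Related Fields
\textbf{174} (2019), 929--943.

\bibitem{Sellke} M.~Sellke, \textit{Cutoff for the asymmetric riffle shuffle},
Ann. Probab. \textbf{50} (2022), 2244--2287.

\bibitem{SSW} M.~Sellke, J.~Shi and J.~Wang, \textit{Universality of cutoff for
riffle shuffling}, preprint, 2025.

\bibitem{Solomon} L.~Solomon, \textit{A Mackey formula in the group ring of a Coxeter
group}, J. Algebra \textbf{41} (1976), 255--264.

\end{thebibliography}

\end{document}
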